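# Simply Connected Clamped Plates with Fundamental Tones of Arbitrary Multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the first eigenvalue of a clamped plate can have any multiplicity on a *simply connected* plane domain with real-analytic boundary. More generally, the multiplicities of finitely many of the lowest eigenvalues can be prescribed on such a domain. The same is true for the buckling problem and for the Stokes operator. We also show that one right-angled corner forces Arnold's transversality property at every eigenvalue of a clamped plate. High multiplicity is built inductively, by joining two plates through a single small junction whose transmission determinant changes sign infinitely often as the junction closes.

## 1. Introduction and Outline

This article concerns the two classical eigenvalue problems for a clamped plate occupying a bounded domain $\Omega\subset\mathbb R^2$:
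$$
\Delta^2u=\lambda u\quad(\text{vibration}),\qquad \Delta^2u=-\lambda\Delta u\quad(\text{buckling}),\qquad u=\partial_nu=0\ \text{ on }\partial\Omega. \tag{1.1}
$$
Each has a discrete spectrum $0<\lambda_1\le\lambda_2\le\dots$. If $\Omega$ is simply connected, passing to stream functions identifies the buckling spectrum with that of the Stokes operator with no-slip conditions.

For a fixed membrane, $\lambda_1$ is simple, and in the plane the multiplicity of $\lambda_k$ is bounded in terms of $k$ alone. This goes back to Cheng [8], and the sharp bound was recently found by Chen, Long and Zhang [7]. In dimension three and higher there is no such bound for $k\ge2$, on manifolds [11] or on star-shaped domains [6]. The planar bounds rest on Courant's nodal theorem, which fails for (1.1). It is natural to ask whether a multiplicity bound nevertheless holds for plates without holes, at least for $\lambda_1$.

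The closest earlier work falls into three groups.

1. *Annuli.* Coffman, Duffin and Shaffer [10] found that the fundamental tone of an annulus with a small hole is double, and that it is triple at a critical radius; see [13, Theorem 3.9] and [4]. Buckling of annuli is treated in [5].
2. *Corners and necks.* First eigenfunctions oscillate near sufficiently sharp corners [9, 16]. Brown, Davies, Jimack and Mihajlović [3] observed numerically that the two lowest eigenvalues of a dumbbell cross as its neck closes.
3. *Generic domains.* Ortega and Zuazua [19] studied generic simplicity for the plate, and the boundary unique continuation problem on which it depends.

To our knowledge, multiplicity three has not been exhibited for $\lambda_1$ on a simply connected plate, and no upper bound has been proved. We show that no bound exists. Our two principal results hold for both problems in (1.1):

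1. *Theorem 5.1: any finite list of sufficiently close positive numbers, with arbitrary repetitions, is the beginning of the spectrum of a simply connected domain with analytic boundary.*
2. *Theorem 4.1 and Corollary 4.3: along an edge of a right-angled corner, the pairwise products of the bending moments of independent solutions are independent. Hence every multiple eigenvalue of a plate with such a corner is transversal in the sense of Arnold* [2].

The use of transversality and a degree argument to preserve a multiplicity under perturbation is due to Colin de Verdière [11, 12]. His constructions join cavities according to a complete graph. Without holes only a tree is available, so the couplings between two groups of modes must all pass through one junction. We show that it is enough to make the determinant of these couplings vanish. We then force a zero by joining a corner of angle $3\pi/2$ to one of angle $\pi/3$.

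Section 2 collects facts on variation of the domain, and section 3 describes solutions near a corner. Section 4 proves transversality. Section 5 states the main theorem and reduces it to an inductive step, which occupies sections 6–8. Section 9 completes the proof. Appendix A contains a convexity computation.

### 1.1. Notation

1. Both problems are written $\Delta^2u=\lambda Bu$. For vibration, $B=1$ and $b(u,v)=\int uv$. For buckling, $B=-\Delta$ and $b(u,v)=\int\nabla u\cdot\nabla v$.
2. Functions in $H^2_0$ are extended by zero, and $\langle u,v\rangle=\int\Delta u\,\Delta v$.
3. The *axis* is $\{y=0\}$. *Symmetric* and *even* refer to reflection in the axis.
4. $S_\alpha=\{|\theta|<\alpha/2\}$ and $S_\alpha(\rho)=S_\alpha\cap\{r<\rho\}$. A domain has a *corner of angle $\alpha$* at $p$ if near $p$ it coincides with a congruent copy of $S_\alpha$ with vertex $p$. A *right corner* has $\alpha=\pi/2$.
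5. $\mathrm{Sym}_m$ is the space of real symmetric $m\times m$ matrices.

## 2. Variation of the Domain

### 2.1. Convergence of domains

Let $D$ be a bounded Lipschitz domain, or the union of two such domains whose closures meet in one point. For uniformly bounded open sets $D_n$, we write $D_n\to D$ if every compact subset of $D$ eventually lies in $D_n$ and $|D_n\setminus D|\to0$.

The space $H^2_0(D)$ consists of the functions in $H^2(\mathbb R^2)$ which vanish a.e. outside $D$. Hence it contains every weak limit point of a sequence $u_n\in H^2_0(D_n)$. Conversely, each of its elements is a strong limit of such a sequence. In the space $H^2_0$ of a large disc, the orthogonal projections $\Pi_{D_n}$ onto $H^2_0(D_n)$ therefore converge strongly to $\Pi_D$.

Define a compact operator $K$ by $\langle Ku,v\rangle=b(u,v)$. The nonzero eigenvalues of $K_D=\Pi_DK\Pi_D$ are the numbers $1/\lambda_j(D)$, and $K_{D_n}\to K_D$ in norm.

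Suppose $\lambda=\lambda_1(\Omega)$ has multiplicity $m$, with orthonormal eigenfunctions $\phi_1,\dots,\phi_m$. For $D$ near $\Omega$, project the $\phi_i$ onto the span of the first $m$ eigenfunctions of $D$ and orthonormalize. Let $A(D)\in\mathrm{Sym}_m$ be the matrix of $K_D$ in the resulting basis. It is continuous in $D$, its eigenvalues are $1/\lambda_1(D),\dots,1/\lambda_m(D)$, and $A(\Omega)=\lambda^{-1}I$.

### 2.2. Compliance matrices

Fix $\lambda\ge0$ and $g_1,\dots,g_N\in C_c^\infty(D)$, regarded as functionals. Set
$$
q_0(u,v)=\langle u,v\rangle-\lambda b(u,v),\qquad q(u,v)=q_0(u,v)+\sum_i g_i(u)g_i(v).
$$
Suppose $q$ is coercive on $H^2_0(D)$. For a bounded functional $F$, define $R_DF\in H^2_0(D)$ by $q(R_DF,v)=F(v)$ for all $v\in H^2_0(D)$. Put
$$
G_D(F,F')=F(R_DF')=q(R_DF,R_DF'),\qquad M_D=I-\big(G_D(g_i,g_j)\big)_{i,j}.
$$

**Lemma 2.1.**

1. *If $D_n\to D$, then $q$ is uniformly coercive on $H^2_0(D_n)$ for large $n$, and $M_{D_n}\to M_D$.*
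2. *If $M_D\ge0$ and $\ker M_D\ne0$, then $\lambda=\lambda_1(D)$. The map $a\mapsto\sum a_iR_Dg_i$ is then an isomorphism of $\ker M_D$ onto the first eigenspace.*

*Proof.* Suppose $v_n\in H^2_0(D_n)$ satisfy $\|\Delta v_n\|=1$ and $\limsup q(v_n,v_n)\le0$. Since $q-\langle\cdot,\cdot\rangle$ is compact, a weak limit point $v\in H^2_0(D)$ is nonzero and has $q(v,v)\le0$. This is impossible, so coercivity is uniform. Thus $R_{D_n}g_i$ is bounded, and testing against $C_c^\infty(D)$ identifies its weak limit as $R_Dg_i$. This proves part 1.

For part 2, give $H^2_0(D)$ the inner product $q$ and put $Ja=\sum a_iR_Dg_i$. Then $q_0$ is represented by $I-JJ^*$, whereas $M_D=I-J^*J$. These operators are nonnegative together, and $J$ identifies their kernels. ∎

Suppose $\lambda=\lambda_1(\Omega)$, with eigenspace spanned by $\phi_1,\dots,\phi_m$. By analyticity the $\phi_i$ are independent on any small interior disc. We choose $g_1,\dots,g_m$ supported in such a disc with $g_i(\phi_j)=\delta_{ij}$. Then $q$ is positive definite, hence coercive, and
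$$
R_\Omega g_i=\phi_i,\qquad M_\Omega=0. \tag{2.1}
$$
When $\Omega$ is symmetric and the $\phi_i$ are even, we center the disc on the axis and take the $g_i$ even.

### 2.3. Hadamard's formula

Let $X$ be a smooth compactly supported vector field. Assume that its support meets $\partial D$ only inside straight edges and avoids the supports of the functionals in use. Pull the forms back from $(\mathrm{id}+sX)D$ to $D$. They depend smoothly on $s$, and the functionals do not change.

Let $w,w'$ be clamped solutions of $\Delta^2w=\lambda Bw$ near $\operatorname{supp}X$. On the boundary, $X\cdot\nabla w$ vanishes and has normal derivative $(X\cdot n)\Delta w$. Green's formula therefore gives, at $s=0$,
$$
\dot q_0(w,w')=\int_{\partial D}\Delta w\,\Delta w'\,X\cdot n-q_0(X\cdot\nabla w,w')-q_0(w,X\cdot\nabla w')=-\int_{\partial D}\Delta w\,\Delta w'\,X\cdot n,
$$
where the forms are integrated over $D$. Consequently,
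$$
\dot G(F,F')=\int_{\partial D}\Delta(R_DF)\,\Delta(R_DF')\,X\cdot n,\qquad
\dot A_{ij}=\frac1\lambda\int_{\partial\Omega}\Delta\phi_i\,\Delta\phi_j\,X\cdot n. \tag{2.2}
$$
The second formula is first-order degenerate perturbation theory [14] for the pulled-back forms. Since $A(\Omega)$ is scalar, a change of orthonormal basis tending to the identity does not affect it. The same formulas give the differentials for fields depending linearly on finitely many parameters.

## 3. Solutions Near a Corner

We use the angles $\alpha=\pi/3,\ \pi/2,\ 3\pi/2$. For $\alpha=\pi/3$ and $\alpha=3\pi/2$ we consider **even solutions only**.

### 3.1. The exponents

We have
$$
\Delta^2(r^{1+z}\Theta)=r^{z-3}L(z)\Theta,\qquad L(z)=\big(\partial_\theta^2+(z-1)^2\big)\big(\partial_\theta^2+(z+1)^2\big).
$$
With clamped conditions at $\theta=\pm\alpha/2$, the characteristic determinants of this pencil are
$$
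\sin z\alpha+z\sin\alpha\quad(\Theta\text{ even}),\qquad \sin z\alpha-z\sin\alpha\quad(\Theta\text{ odd}). \tag{3.1}
$$
At $z=0,\pm1$ the trigonometric fundamental system degenerates. For our angles these points are not eigenvalues, because $|\sin\alpha|\ne\alpha$, $\sin\alpha\neq0$ and $\sin\alpha\ne\alpha\cos\alpha$. There are no eigenvalues on the imaginary axis.

Let $Z_\alpha$ be the set of eigenvalues with $\Re z>0$, keeping only the even ones when $\alpha\ne\pi/2$. Let $U_z=r^{1+z}\Theta_z$ be the corresponding solutions, chosen so that $U_{\bar z}=\overline{U_z}$.

**Lemma 3.1.** *The set $Z_\alpha$ is infinite, has finitely many points in each vertical strip, and consists of simple eigenvalues. Moreover:*

1. *$Z_{\pi/3}$ consists of non-real conjugate pairs, and different pairs have different real parts.*
2. *$Z_{3\pi/2}$ consists of one real number and of non-real conjugate pairs with larger real parts. Again, different pairs have different real parts.*
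3. *$Z_{\pi/2}$ contains no real number. If $z_1+z_2=z_3+z_4$ with all $z_i\in Z_{\pi/2}$, then $\{z_1,z_2\}=\{z_3,z_4\}$.*

*Proof.* With $\zeta=\alpha z=x+iy$, the equations become $\sin\zeta=c\zeta$. In the three cases, respectively,
$$
c=-\frac{3\sqrt3}{2\pi},\qquad c=\frac2{3\pi},\qquad c=\mp\frac2\pi .
$$
As a function of $\zeta^2$, the function $\zeta^{-1}\sin\zeta-c$ is entire of order $1/2$, so it has infinitely many zeros. The bound $|\sin\zeta|\ge|\sinh y|$ gives finiteness in strips.

Since $x^{-1}\sin x>-1/\pi$, the two negative values of $c$ give no positive root. Each positive value gives exactly one, which is simple and lies in $(0,\pi)$. For $c=2/\pi$ it is the excluded point $z=1$.

A multiple root satisfies $\zeta^2=c^{-2}-1>0$, so the non-real roots are simple. The two determinants in (3.1) have no common nonzero root. A non-real root satisfies
$$
\sin x\cosh y=cx,\qquad \cos x\sinh y=cy, \tag{3.2}
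$$
so $x$ determines $|y|$.

For $c=2/(3\pi)$, (3.2) gives $\sin x>0$ and $\cos x>0$. The range $x<\pi/2$ is impossible, since there $\sin x>cx$. Hence $x>2\pi$.

For $c=\pm2/\pi$, (3.2) places all the roots on the graph
$$
x=f(y):=\cosh y\,\sqrt{\pi^2/4-y^2/\sinh^2y}. \tag{3.3}
$$
By Appendix A, $f$ is strictly convex. Thus $f(y_0+s)+f(y_0-s)$ is strictly increasing in $s\ge0$. An unordered pair of points on the graph is therefore determined by its sum. ∎

### 3.2. Expansions

Let $V_\tau$ be the space of functions on $S_\alpha$, clamped on the edges, such that $r^{|\gamma|-2-\tau}\partial^\gamma u\in L^2$ for $|\gamma|\le4$. We say that $u$ has *order $\tau$* if it agrees near the vertex with an element of $V_\tau$. Thus $U_z$ has order $\tau$ exactly when $\tau<\Re z$. If $u$ has order $\tau$, the Sobolev inequality on dyadic annuli gives $|\Delta u|\le Cr^{\tau-1}$ near the vertex.

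Call $\tau$ *regular* if the line $\Re z=\tau$ contains no eigenvalue of the pencil. We use two theorems of Kondrat'ev [15], [17, Chapter 6].

* **(K1)** For regular $\tau$, the map $\Delta^2:V_\tau\to r^{\tau-2}L^2$ is an isomorphism.
* **(K2)** Let $\sigma<\tau$ be regular, $u\in V_\sigma$ and $\Delta^2u\in r^{\tau-2}L^2$. Then $u$ is an element of $V_\tau$ plus power-logarithmic solutions belonging to the eigenvalues with $\sigma<\Re z<\tau$. A simple eigenvalue contributes a multiple of $U_z$. The coefficients and the remainder are bounded by the norms of the data.

A *local solution* is a solution $u\in H^2(S_\alpha(\rho))$ of $\Delta^2u=\lambda Bu$ which is clamped on the edges. It has order $0$, by Poincaré's inequality on circular arcs and elliptic estimates on dyadic annuli.

Multiplying $B$ by the indicator of $\{r<\rho\}$ gives an operator $V_\tau\to r^{\tau-2}L^2$ of norm $O(\rho^2)$. Apply (K1) with a regular $\tau\in(\Re z,\Re z+2)$. For small $\rho$, a Neumann series produces a local solution $\hat U_z$ such that $\hat U_z-U_z$ has order $\tau$.

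If a local solution has order $\sigma$, then (K2) applies to a cutoff of it for every regular $\tau\in(\sigma,\sigma+2]$. Cross the lines $\Re z=\text{const}$ one at a time, subtracting multiples of $\hat U_z$ at each. This gives coefficients $c_z(u)$ such that
$$
u-\sum_{\Re z<\tau}c_z(u)\,\hat U_z\quad\text{has order }\tau \tag{3.4}
$$
for every regular $\tau>0$. The coefficients and remainders depend continuously on $u\in H^2(S_\alpha(\rho))$.

### 3.3. Blow-up of a space of solutions

Let $\alpha=\pi/3$ or $3\pi/2$. List the real solutions $U_1,U_2,\dots$ by increasing $\Re z$. A real exponent contributes $U_z$. A conjugate pair contributes $\Re U_z$ and then $\Im U_z$, where $\Im z>0$. Define $\hat U_j$ and the real coefficients $c_j$ accordingly.

We say that $m$ *splits a pair* if $U_m$ and $U_{m+1}$ come from the same pair. By Lemma 3.1, this happens for odd $m$ when $\alpha=\pi/3$, and for even $m$ when $\alpha=3\pi/2$. Hence
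$$
\textit{every } m\ge1 \textit{ splits a pair for exactly one of the two angles.} \tag{3.5}
$$
Local solutions $v_1,\dots,v_m$ are in *general position* if $d=\det\big(c_i(v_j)\big)_{i,j\le m}\ne0$.

**Lemma 3.2.** *Let $v_1,\dots,v_m$ be in general position, and let $v_j^k$ be local solutions with $v_j^k\to v_j$ in $H^2(S_\alpha(\rho))$.*

1. *Suppose $m$ does not split a pair, and let $\varepsilon_k\to0$ be any positive sequence. For large $k$ there are matrices $P^k$ with $d\det P^k>0$ such that $u_j^k=\sum_iP^k_{ij}v_i^k$ satisfies*
$$
u_j^k(\varepsilon_k\,\cdot)\to U_j\quad\text{in }H^2(S_\alpha(3)),\qquad j=1,\dots,m. \tag{3.6}
$$
2. *Suppose $m$ splits a pair. There is a sequence $\varepsilon_k\downarrow0$, depending only on $v_1,\dots,v_m$, for which (3.6) holds with $(-1)^kd\det P^k>0$.*

*Proof.* First pass to the basis $u_j$ of the span of the $v_j^k$ for which $c_i(u_j)=\delta_{ij}$ when $i\le m$. The determinant of this change of basis has the sign of $d$.

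If $j$ belongs to the real exponent $z$, multiply $u_j$ by $\varepsilon_k^{-1-z}$. If $j,j+1\le m$ form a pair, multiply $u_j+iu_{j+1}$ by $\varepsilon_k^{-1-z}$ and take real and imaginary parts. These operations preserve orientation. A remainder of order $\tau>\Re z$ contributes $O(\varepsilon_k^{\tau-\Re z})$ to (3.6). This proves part 1.

In part 2 there remains $u_m$. Its leading term is $\Re(\gamma_kU_z)$, where
$$
\gamma_k=1-ic_{m+1}(u_m)\to\gamma\ne0
$$
and $\gamma$ depends only on $v_1,\dots,v_m$. Put $\sigma=\Im z$. Choose $\varepsilon_0$ with $\gamma\varepsilon_0^{i\sigma}>0$, and set $\varepsilon_k=\varepsilon_0e^{-\pi k/\sigma}$. Then $\gamma\varepsilon_k^{i\sigma}=(-1)^k|\gamma|$. Multiplying $u_m$ by $(-1)^k|\gamma|^{-1}\varepsilon_k^{-1-\Re z}$ gives (3.6). ∎

## 4. Right Corners and Transversality

**Theorem 4.1.** *Let $\lambda\ge0$, and let $u_1,\dots,u_N$ be linearly independent local solutions at a right corner. Then the products $\Delta u_i\,\Delta u_j$, $i\le j$, are linearly independent on every initial segment of either edge.*

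We first exclude solutions of infinite order. For the corresponding statement at smooth boundary points, see [1].

**Lemma 4.2.** *A local solution at a right corner whose coefficients $c_z$ all vanish is zero.*

*Proof.* We may treat the even and odd parts separately. Consider the even part. Let $z=\tau+i\sigma$ with $\tau\in\{5,9,13,\dots\}$, and put $a=\pi/4$. We claim that for even $v\in H^4\cap H^2_0(-a,a)$,
$$
\|v\|+\|v''+(z+1)^2v\|\le C\|L(z)v\|, \tag{4.1}
$$
with $C$ independent of $z$. By conjugation we may assume $\sigma\ge0$.

Put $F=L(z)v$ and $E_\kappa(\theta)=e^{i\kappa|\theta|}/(2i\kappa)$, and let
$$
v_0=\frac1{4z}(E_{z-1}-E_{z+1})*F .
$$
Then $v_0''+(z+1)^2v_0=E_{z-1}*F$, so $L(z)v_0=F$. Moreover,
$$
|z|^2|v_0|+|z||v_0'|+|z||E_{z-1}*F|\le C\|F\|.
$$
The difference $v-v_0$ has the form $\beta\cos(z+1)\theta+\beta'\cos(z-1)\theta$. The boundary conditions give a linear system for $\beta,\beta'$ with determinant
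$$
\sin(\pi z/2)+z=\cosh(2a\sigma)+z,
$$
whose modulus is at least $\cosh(2a\sigma)$. Cramer's rule gives $|\beta|+|\beta'|\le C|z|^{-1}e^{-a\sigma}\|F\|$. The operator $\partial_\theta^2+(z+1)^2$ maps $v-v_0$ to $4z\beta'\cos(z-1)\theta$. This proves (4.1).

For odd $v$, use sines and take $\tau\in\{7,11,\dots\}$. The determinant is then, up to sign, again $\cosh(2a\sigma)+z$.

Let $w=\chi(r)u$, where $\chi$ is a cutoff equal to $1$ for $r\le\rho$. By (3.4), $w$ belongs to every $V_\tau$ with $\tau>0$. Plancherel's theorem for the Mellin transform turns (4.1) into
$$
\|r^{-2-\tau}w\|+\|r^{-\tau}\Delta w\|\le C\|r^{2-\tau}\Delta^2w\|.
$$
Choose $\rho\le1$ with $C\lambda\rho^2\le1/2$. The contribution of $\{r<\rho\}$ to the right side can then be absorbed on the left. The rest is $O(\rho^{-\tau})$. Letting $\tau\to\infty$ gives $u=0$ for $r<\rho$, and analyticity finishes the proof. ∎

*Proof of Theorem 4.1.* Order $\mathbb C$ by real part, and then by imaginary part. By Lemma 4.2, each nonzero element $u$ of the complex span of the $u_i$ has a *leading exponent*, the first $z$ with $c_z(u)\ne0$. After Gaussian elimination, we may assume that the leading exponents $z_1,\dots,z_N$ are distinct.

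Put $a=\pi/4$. For an even exponent we may take
$$
\Theta_z=\cos((z-1)a)\cos((z+1)\theta)-\cos((z+1)a)\cos((z-1)\theta).
$$
On the edge $\theta=a$ this gives
$$
\Delta U_z=-4z\cos((z+1)a)\cos((z-1)a)\,r^{z-1}.
$$
For an odd exponent, replace the cosines by sines. Since $z$ is not real, the coefficient is nonzero in both cases. The other edge follows by reflection.

The expansion of $\Delta u_i\,\Delta u_j$ along the edge therefore begins with a nonzero multiple of $r^{z_i+z_j-2}$. By part 3 of Lemma 3.1, these exponents are distinct for $i\le j$. In a nontrivial linear combination of the products, the first of them that occurs cannot cancel. The combination thus has the form $r^s\big(p(\log r)+o(1)\big)$ as $r\to0$, where $s$ is real and $p$ is a nonzero finite sum of imaginary exponentials. Such a sum does not tend to zero, so the combination does not vanish identically. ∎

**Corollary 4.3.** *Let a domain have a right corner, and let $w_1,\dots,w_N$ be real functions which are independent local solutions there. Then*
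$$
X\mapsto\Big(\int\Delta w_i\,\Delta w_j\,X\cdot n\Big)_{i,j}
$$
*maps onto $\mathrm{Sym}_N$. Here $X$ ranges over the fields supported in any given neighborhood of the corner whose support meets the boundary only inside one edge. In particular, this holds for a basis of any eigenspace.*

*If the domain is symmetric, the corner is off the axis, and the $w_i$ are even, then symmetric fields supported near the corner and its mirror image suffice.*

*Proof.* A nonzero matrix orthogonal to the range would give a relation forbidden by Theorem 4.1. Independent eigenfunctions are independent near the corner by analyticity. In the symmetric case, adding the mirror image of $X$ doubles the matrix. ∎

These fields vanish near the vertex, so the deformed domain still has a right corner.

**Proposition 4.4 (Persistence).** *Let $\Omega$ be a bounded Lipschitz domain with a right corner, and let $\lambda=\lambda_1(\Omega)$ have multiplicity $m$. Let $\Omega_n\to\Omega$ be Lipschitz domains. There is $\eta>0$ such that, for all large $n$ and all $\mu_1\le\dots\le\mu_m$ in $[\lambda-\eta,\lambda+\eta]$, some diffeomorphic image $D=(\mathrm{id}+X)\Omega_n$ satisfies*
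$$
\lambda_j(D)=\mu_j\quad(j\le m),\qquad \lambda_{m+1}(D)>\lambda+\eta .
$$
*The field $X$ can be taken polynomial.*

*Suppose in addition that $\Omega$ and the $\Omega_n$ are symmetric, the corner is off the axis, and the first eigenfunctions of $\Omega$ are even. Then $X$ can instead be taken symmetric and supported near the corner and its mirror image, away from the vertices. In that case the first $m$ eigenfunctions of $D$ are even.*

*Proof.* By (2.2) and Corollary 4.3, there are fields $X(t)$, linear in $t\in\mathrm{Sym}_m$, such that
$$
A\big((\mathrm{id}+X(t))\Omega\big)=\lambda^{-1}I+t+o(|t|).
$$
Fix a small $\delta$ for which the error is at most $\delta/4$ on $|t|\le\delta$.

Let $X_n(t)$ be either $X(t)$ itself or polynomial fields, linear in $t$, which converge to $X(t)$ in $C^1$ on a large disc. If $t_n\to t$, then $(\mathrm{id}+X_n(t_n))\Omega_n\to(\mathrm{id}+X(t))\Omega$. Hence, for large $n$,
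$$
A\big((\mathrm{id}+X_n(t))\Omega_n\big)=\lambda^{-1}I+t+e_n(t),\qquad |e_n(t)|\le\delta/2\quad\text{for }|t|\le\delta,
$$
with $e_n$ continuous. For $|s|\le\delta/2$, Brouwer's theorem gives a solution of $t=s-e_n(t)$. Take $s=\operatorname{diag}(\mu_j^{-1}-\lambda^{-1})$.

The gap above $\lambda_m$ persists because $K_D$ is close to $K_\Omega$ in norm. In the symmetric case the spectral projection commutes with the reflection and is close to a projection with even range. Its range is therefore even. ∎

## 5. Main Theorem: Prescribed Multiplicities on Simply Connected Domains

**Theorem 5.1.** *Consider either problem in (1.1). For each $m\ge1$ there is $\delta_m>0$ with the following property. Whenever*
$$
0<\mu_1\le\mu_2\le\dots\le\mu_m\le(1+\delta_m)\mu_1,
$$
*there is a bounded simply connected domain $\Omega\subset\mathbb R^2$ with real-analytic boundary such that*
$$
\lambda_j(\Omega)=\mu_j\quad(1\le j\le m),\qquad \lambda_{m+1}(\Omega)>\mu_m .
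$$

**Corollary 5.2.** *Let $m_1,\dots,m_k$ be positive integers. For each of the vibration, buckling and Stokes problems, there is a simply connected plane domain with analytic boundary whose first $k$ distinct eigenvalues have multiplicities exactly $m_1,\dots,m_k$.*

**Remark 5.3.** Some restriction on the ratios $\mu_j/\mu_1$ is necessary, by the universal inequalities of Payne, Pólya and Weinberger [20]. Our $\delta_m$ is not explicit. We make no claim about convex or star-shaped domains.

### 5.1. Plan of the proof

Call a bounded Lipschitz Jordan domain *admissible* if

* it is symmetric and has a right corner;
* its boundary is a vertical segment near each of its two points on the axis;
* all its first eigenfunctions are even.

**Proposition 5.4.** *If the first eigenvalue of some admissible domain has multiplicity $m$, then that of some other admissible domain has multiplicity at least $m+1$.*

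To prove this we take two copies of the given domain. In section 6 we give one a notch and the other a sharp tip, keeping the multiplicity $m$. We then join the two vertices by a junction of size $\varepsilon$, which couples the two eigenspaces through an $m\times m$ matrix $T$. In section 7 we use (3.5) to show that $\det T$ changes sign as $\varepsilon\to0$. In section 8 we tune the two plates and the junction so that $\det T=0$ and the first eigenvalue has multiplicity $2m-\operatorname{rank}T$.

## 6. Preparation of the Two Plates and the Junction

Fix an admissible domain $\Omega$ whose first eigenvalue $\lambda$ has multiplicity $m$.

### 6.1. A notch and a tip

Let $\partial\Omega$ meet the axis at $x=p_1$ and $x=p_2$, with $p_1<p_2$. The two rays of the axis beyond these points lie outside $\overline\Omega$. Choose $\ell$ with $\overline\Omega\subset\{|x|<\ell-1\}$. For small $h>0$, set
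$$
\Omega^-=\Omega\cup\{p_2\le x<\ell+|y|,\ |y|<h\},\qquad
\Omega^+=\Omega\cup\{-\ell+\sqrt3|y|<x\le p_1,\ |y|<h\}.
$$
These are symmetric Lipschitz Jordan domains, and they converge to $\Omega$ as $h\to0$. Apply the symmetric form of Proposition 4.4 with all $\mu_j=\lambda$. After a deformation near a pair of right corners, each $\Omega^\pm$ has first eigenvalue $\lambda$, of multiplicity $m$, with even eigenfunctions.

Translate both domains so that their new vertices lie at the origin. Their closures then meet only at the origin, and near it they coincide with
$$
S^-=\{|\theta-\pi|<3\pi/4\},\qquad S^+=\{|\theta|<\pi/6\}.
$$
We write $U_j^\pm$ for the solutions of section 3.3 on these sectors, extended by zero.

### 6.2. General position at the vertices

**Lemma 6.1.** *After a further small symmetric deformation near the right corners, which preserves the properties above, a basis of first eigenfunctions of $\Omega^\pm$ is in general position at the origin.*

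*Proof.* Let $D$ be either domain and $S$ its sector. Choose $g_i$ as in (2.1). Take $\rho$ so small that $\hat U_1,\dots,\hat U_m$ are defined on $S(2\rho)\subset D$, and this set is away from the disc supporting the $g_i$.

By the Hahn–Banach theorem, extend $c_1,\dots,c_m$ to bounded functionals on $H^2(S(\rho))$. Compose them with the projection onto even functions, and call the results $F_1,\dots,F_m$. We claim that the $2m$ even functions $R_Dg_i$ and $R_DF_j$ are independent near the right corner.

Suppose $w=\sum a_iR_Dg_i+\sum\beta_jR_DF_j$ vanishes there. Off the closures of the disc and of $S(\rho)$, the function $w$ solves $\Delta^2w=\lambda Bw$. That set is connected, so $w$ vanishes on it by analyticity.

Let $\chi$ be a radial cutoff supported in $r<2\rho$ and equal to $1$ for $r\le3\rho/2$. Then
$$
\beta_j=q(w,\chi\hat U_j)=q_0\big(w|_{S(2\rho)},\hat U_j\big)=0,
$$
because $w|_{S(2\rho)}\in H^2_0(S(2\rho))$ and $\hat U_j$ is a solution there. So $w$ is an eigenfunction vanishing on an open set, and the $a_i$ vanish too. This proves the claim.

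By (2.2) and Corollary 4.3, the $2m\times2m$ matrix of $G_D$ on these functionals is a submersive function of finitely many symmetric deformations. We can therefore keep the block $G_D(g_i,g_j)$ equal to $I$ while making the block $G_D(F_j,g_i)$ invertible.

On the new domain, Lemma 2.1 shows that $\lambda$ is the first eigenvalue and that the even functions $R_Dg_i$ form a basis of its eigenspace. Finally, $c_j(R_Dg_i)=G_D(F_j,g_i)$. ∎

### 6.3. The model junction

Let
$$
\omega=S^-\cup S^+\cup\{|x|<1,\ |y|<3/4\}.
$$
This domain has right corners at $(1,\pm3/4)$, which lie outside the closed sectors.

Let $\mathcal H$ be the space of $u\in H^2_{\rm loc}(\mathbb R^2)$ which vanish a.e. outside $\omega$ and have square integrable second derivatives. Poincaré's inequality, on a fixed disc and on circular arcs outside it, gives
$$
\|(1+r)^{-2}u\|+\|(1+r)^{-1}\nabla u\|\le C\|\nabla^2u\|.
$$
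A cutoff argument then shows that $C_c^\infty(\omega)$ is dense in $\mathcal H$. Thus $\mathcal H$ is a Hilbert space under $\langle\cdot,\cdot\rangle$.

From now on $\chi$ is a radial cutoff supported in $r<3$ and equal to $1$ for $r\le2$. For $U=U_j^\pm$, define a functional $N_U$ and a function $W=W_j^\pm\in\mathcal H$ by
$$
N_U(v)=-\langle U,\chi v\rangle,\qquad \langle W,v\rangle=N_U(v)\quad\text{for all }v\in\mathcal H.
$$
For $v\in C_c^\infty(\omega)$, the function $(1-\chi)v$ is supported in the open sectors, so $N_U(v)=-\langle U,v\rangle$. Hence $U+W$ is biharmonic in $\omega$. Put
$$
\mathcal C_{ij}=\langle W_i^-,W_j^+\rangle,\qquad 1\le i,j\le m .
$$

**Lemma 6.2.** *After a small symmetric deformation of $\omega$ near its right corners, $\det\mathcal C\ne0$.*

*Proof.* Suppose a combination $W$ of the $2m$ even functions $W_j^\pm$ vanishes near a right corner. Let $U$ be the same combination of the $U_j^\pm$. Then $U$ also vanishes there, so $U+W=0$ in $\omega$ by analyticity. Thus $U\in\mathcal H$. Since all the exponents have positive real part, this forces every coefficient to vanish.

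The $W_j^\pm$ are therefore independent local solutions, with $\lambda=0$. The deformations leave the functionals $N_U$ unchanged, so the first formula in (2.2) applies to the Gram matrix of the $W_j^\pm$. By Corollary 4.3, this matrix ranges over an open subset of $\mathrm{Sym}_{2m}$. ∎

We fix such an $\omega$. It contains $S^-\cup S^+$ and differs from this union only within $r<3/2$.

## 7. Transmission Through a Small Junction

Choose even functionals $g_i^\pm$ for $\Omega^\pm$ as in (2.1), and form $q$ with all $2m$ of them.

For $t=(t^-,t^+)\in\mathrm{Sym}_m\times\mathrm{Sym}_m$, deform $\Omega^\pm$ near its right corners by a symmetric field linear in $t^\pm$. Let $\Omega(t,0)$ be the union of the two deformed domains. For small $\varepsilon>0$, put
$$
\Omega(t,\varepsilon)=\Omega(t,0)\cup\varepsilon\big(\omega\cap\{r<2\}\big).
$$
The boundary of this set consists of one arc from the boundary of each plate and two arcs of $\varepsilon\,\partial\omega$ joining them. So $\Omega(t,\varepsilon)$ is a Lipschitz Jordan domain. It satisfies the first two conditions of admissibility.

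By Lemma 2.1, $q$ is uniformly coercive on these domains for small $t$ and small $\varepsilon\ge0$. The matrix
$$
M_{\Omega(t,\varepsilon)}=\begin{pmatrix}M^-&-T\\-T^{\mathsf T}&M^+\end{pmatrix},\qquad T_{ij}(t,\varepsilon)=G_{\Omega(t,\varepsilon)}(g_i^-,g_j^+),
$$
is continuous in $(t,\varepsilon)$, including at $\varepsilon=0$. By (2.2) and Corollary 4.3, we can choose the fields so that
$$
M^\pm(t,0)=t^\pm+o(|t|),\qquad T(t,0)=0. \tag{7.1}
$$

**Proposition 7.1.** *There are $\delta>0$, a sign $\kappa\in\{1,-1\}$ and a sequence $\varepsilon_k\downarrow0$ such that*
$$
\kappa(-1)^k\det T(t,\varepsilon_k)>0
$$
*for all $|t|\le\delta$ and all $k$ larger than some $k_0$.*

*Proof.* By (3.5), $m$ splits a pair on exactly one of the two sides. Take the sequence $\varepsilon_k$ which Lemma 3.2 assigns to the eigenfunctions on that side. It suffices to prove the inequality for large $k$ along an arbitrary sequence $t_k\to0$, with $\kappa$ independent of that sequence. Write $D_k^0=\Omega(t_k,0)$ and $D_k=\Omega(t_k,\varepsilon_k)$.

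*Step 1: choice of bases.* Near the origin, the functions $R_{D_k^0}g_i^\pm$ are even local solutions. They converge there in $H^2$ to the eigenfunctions of $\Omega^\pm$, which are in general position. Lemma 3.2 provides matrices $P^{k,\pm}$ such that the functionals and functions
$$
f_j^{k,\pm}=\sum_iP_{ij}^{k,\pm}g_i^\pm,\qquad u_j^{k,\pm}=R_{D_k^0}f_j^{k,\pm}
$$
satisfy $u_j^{k,\pm}(\varepsilon_k\,\cdot)\to U_j^\pm$ in $H^2(\{r<3\})$. The sign of $(-1)^k\det P^{k,-}\det P^{k,+}$ is eventually constant and does not depend on the sequence $t_k$.

Since $\det\mathcal C\ne0$, the proposition will follow from
$$
\varepsilon_k^2\,G_{D_k}\big(f_i^{k,-},f_j^{k,+}\big)\to\mathcal C_{ij}. \tag{7.2}
$$

*Step 2: the correction caused by the junction.* Drop the indices, and write $R_{D_k}f=u+w$. The functional
$$
q(w,v)=f(v)-q(u,v)
$$
vanishes on $H^2_0(D_k^0)$. Put $\chi_\varepsilon=\chi(\cdot/\varepsilon)$. If $v\in H^2_0(D_k)$, then $(1-\chi_\varepsilon)v\in H^2_0(D_k^0)$, and $\chi_\varepsilon v$ vanishes on the supports of the $g_i^\pm$. Therefore
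$$
q(w,v)=-q_0(u,\chi_\varepsilon v). \tag{7.3}
$$
The functions $u^-$ and $u^+$ are $q$-orthogonal to each other and to $w^-$ and $w^+$. Hence
$$
G_{D_k}(f^-,f^+)=q(w^-,w^+). \tag{7.4}
$$

*Step 3: rescaling.* Put $\tilde v=v(\varepsilon\,\cdot)$, so that $\varepsilon^2\langle v,v'\rangle=\langle\tilde v,\tilde v'\rangle$. For $v\in H^2_0(D_k)$, the function $\tilde v$ vanishes on the part of $\{r<3\}$ outside $\omega$. Its $H^2$ norm on that disc is thus at most $C\|\Delta\tilde v\|$.

After rescaling, the term containing $b$ in (7.3) carries a factor $\varepsilon^2$ or $\varepsilon^4$. Since $\tilde u\to U$, we obtain, uniformly in $v$,
$$
\varepsilon^2q(w,v)=N_U(\tilde v)+o(1)\,\|\Delta\tilde v\|. \tag{7.5}
$$
Take $v=w$. Uniform coercivity shows that $\|\Delta\tilde w\|$ is bounded. Every weak limit point of $\tilde w$ in $H^2_{\rm loc}$ therefore belongs to $\mathcal H$.

For fixed $\tilde v\in C_c^\infty(\omega)$, the left side of (7.5) is $\langle\tilde w,\tilde v\rangle+o(1)$. So every limit point equals $W$, and $\tilde w\rightharpoonup W$ in $H^2_{\rm loc}$.

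Finally, apply (7.5) with $w=w^-$ and $v=w^+$:
$$
\varepsilon^2q(w^-,w^+)=N_{U^-}(\tilde w^+)+o(1)\to N_{U^-}(W^+)=\langle W^-,W^+\rangle .
$$
Together with (7.4), this is (7.2). ∎

## 8. Raising the Multiplicity

*Proof of Proposition 5.4.* We look for $(t,\varepsilon)$ with $\varepsilon>0$ such that
$$
M^-=(TT^{\mathsf T})^{1/2},\qquad M^+=(T^{\mathsf T}T)^{1/2},\qquad \det T=0. \tag{8.1}
$$
Define the continuous map
$$
\Psi(t,\varepsilon)=\big(t^--M^-+(TT^{\mathsf T})^{1/2},\ \ t^+-M^++(T^{\mathsf T}T)^{1/2}\big).
$$
By (7.1), we can decrease the number $\delta$ of Proposition 7.1 so that $|\Psi(t,0)|\le\delta/2$ for $|t|\le\delta$. By uniform continuity, for large $k$ we have $|\Psi|\le\delta$ on the compact convex set
$$
\mathcal K=\{|t|\le\delta\}\times[\varepsilon_{k+1},\varepsilon_k].
$$
Fix such a $k>k_0$. Let $\psi(t,\varepsilon)$ be the point of $[\varepsilon_{k+1},\varepsilon_k]$ nearest to
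$$
\varepsilon-\kappa(-1)^k\det T(t,\varepsilon).
$$
Then $(\Psi,\psi)$ maps $\mathcal K$ continuously into itself, so it has a fixed point.

By Proposition 7.1, $\psi(t,\varepsilon_k)<\varepsilon_k$ and $\psi(t,\varepsilon_{k+1})>\varepsilon_{k+1}$. At the fixed point $\varepsilon$ is therefore interior to the interval, which forces $\det T=0$. The equation $\Psi=t$ gives the other two conditions in (8.1).

Let $T=O_1\Sigma O_2^{\mathsf T}$ be a singular value decomposition. By (8.1),
$$
M_{\Omega(t,\varepsilon)}=\begin{pmatrix}O_1\\-O_2\end{pmatrix}\Sigma\begin{pmatrix}O_1\\-O_2\end{pmatrix}^{\mathsf T}.
$$
This $2m\times2m$ matrix is nonnegative and has rank at most $m-1$. By Lemma 2.1, $\lambda$ is the first eigenvalue of $\Omega(t,\varepsilon)$, and its multiplicity is at least $m+1$. The eigenfunctions are combinations of the even functions $R_{\Omega(t,\varepsilon)}g_i^\pm$. Hence $\Omega(t,\varepsilon)$ is admissible. ∎

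## 9. Passage to Analytic Boundaries

*Proof of Theorem 5.1.* We first need one admissible domain. For both problems, the first eigenvalue of the unit disc is simple and has a radial eigenfunction; see [13, Chapter 3]. Take a fine square grid with one square centered at the origin. The interior of the union of the closed squares contained in the disc is a symmetric staircase polygon. These polygons converge to the disc as the mesh tends to zero. By section 2.1, their first eigenvalue is eventually simple, with an even eigenfunction. They are then admissible.

Given $m$, repeated use of Proposition 5.4 yields an admissible domain $\Omega_*$ whose first eigenvalue $\lambda$ has multiplicity $m'\ge m+1$.

Let $\varphi$ map the unit disc conformally onto $\Omega_*$, and put $\Omega_n=\varphi(\{|\zeta|<1-1/n\})$. These are Jordan domains with analytic boundary, and $\Omega_n\to\Omega_*$. Apply Proposition 4.4 with polynomial fields, and let $\eta$ be the number it provides. Set $\delta_m=\eta/(2\lambda)$.

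Let $\mu_1,\dots,\mu_m$ be as in the theorem. The numbers $\lambda\mu_j/\mu_1$ lie in $[\lambda,\lambda+\eta/2]$. Complete them to a list of length $m'$ by repeating $\lambda+\eta$. By Proposition 4.4, this list begins the spectrum of the image of some $\Omega_n$ under a polynomial map which is a diffeomorphism near $\overline{\Omega_n}$. That image is simply connected and has analytic boundary. A dilation multiplies all its eigenvalues by $\mu_1/\lambda$ and gives the required domain. ∎

## Appendix A. Convexity of the Curve of Exponents

**Proposition A.1.** *The function $f$ in (3.3) is strictly convex on $\mathbb R$.*

*Proof.* Write $f=h\cosh y$, where $h^2=\pi^2/4-g^2$ and $g=y/\sinh y$. Since $f$ is smooth and even, it suffices to show that $f''>0$ for $y>0$.

The function $\Lambda=\coth y-1/y$ is increasing and satisfies $0<\Lambda<y/3$. We have $g'=-g\Lambda$, and so
$$
gg''=g^2(\Lambda^2-\Lambda')\le g'^2 .
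$$
Since $\sinh y\ge y+y^3/6\ge y^2/2$, we also have
$$
|g'|\le\frac{y^2}{3\sinh y}\le\frac23 .
$$
Next, $h'=-gg'/h>0$, and $h'^2\le g'^2$ because $g\le1\le h$. Differentiating $h^2$ twice gives $hh''=-h'^2-g'^2-gg''\ge-3g'^2$. Hence
$$
h(h+h'')\ge\frac{\pi^2}4-1-\frac43>0 .
$$
It follows that $f''=(h+h'')\cosh y+2h'\sinh y>0$. ∎

## References

[1] G. Alessandrini, E. Rosset and S. Vessella, *Optimal three spheres inequality at the boundary for the Kirchhoff–Love plate's equation with Dirichlet conditions*, arXiv:1802.08631.

[2] V. I. Arnold, *Modes and quasimodes*, Funct. Anal. Appl., 6 (1972).

[3] B. M. Brown, E. B. Davies, P. K. Jimack and M. D. Mihajlović, *On the accurate finite element solution of a class of fourth order eigenvalue problems*, arXiv:math/9905038.

[4] D. Buoso and R. Molinarolo, *On the eigenvalues of the biharmonic operator on annuli*, arXiv:2510.04809.

[5] D. Buoso and E. Parini, *The buckling eigenvalue problem in the annulus*, arXiv:1910.11572.

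[6] Z. Chen, C.-G. Long and S. Zhang, *Arbitrary Dirichlet eigenvalue multiplicities on smooth star-shaped Euclidean domains*, arXiv:2610.39794.

[7] Z. Chen, C.-G. Long and S. Zhang, *Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains*, arXiv:2611.39408.

[8] S.-Y. Cheng, *Eigenfunctions and nodal sets*, Comment. Math. Helv., 51 (1976).

[9] C. V. Coffman, *On the structure of solutions to $\Delta^2u=\lambda u$ which satisfy the clamped plate conditions on a right angle*, SIAM J. Math. Anal., 13 (1982).

[10] C. V. Coffman, R. J. Duffin and D. H. Shaffer, *The fundamental mode of vibration of a clamped annular plate is not of one sign*, in Constructive Approaches to Mathematical Models, Academic Press, 1979.

[11] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup., 20 (1987).

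[12] Y. Colin de Verdière, *Sur une hypothèse de transversalité d'Arnold*, Comment. Math. Helv., 63 (1988).

[13] F. Gazzola, H.-C. Grunau and G. Sweers, *Polyharmonic Boundary Value Problems*, Lecture Notes in Math. 1991, Springer, 2010.

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[15] V. A. Kondrat'ev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trans. Moscow Math. Soc., 16 (1967).

[16] V. A. Kozlov, V. A. Kondrat'ev and V. G. Maz'ya, *On sign variation and the absence of "strong" zeros of solutions of elliptic equations*, Math. USSR-Izv., 34 (1990).

[17] V. A. Kozlov, V. G. Maz'ya and J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities*, Amer. Math. Soc., 1997.

[18] V. G. Maz'ya, S. A. Nazarov and B. A. Plamenevskij, *Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains*, Birkhäuser, 2000. (The general method of rescaling to a model junction, used in sections 6.3 and 7.)

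[19] J. H. Ortega and E. Zuazua, *Generic simplicity of the spectrum and stabilization for a plate equation*, SIAM J. Control Optim., 39 (2000).

[20] L. E. Payne, G. Pólya and H. F. Weinberger, *On the ratio of consecutive eigenvalues*, J. Math. and Phys., 35 (1956).
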